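\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{result*}{Result}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\sech}{sech}

\title[The two-point problem for KdV-geodesics]
{The two-point problem for KdV-geodesics on the Virasoro-Bott groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which points of a Virasoro-Bott group are reached from the identity by geodesics of the right invariant $L^2$-metric, that is, by solutions of the KdV-equation. Over the circle, and modulo the center, these points are $C^\infty$-dense, and those reached by arbitrarily short geodesics are still uniformly dense. Over the line they form a meagre set.
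\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ovsienko and Khesin \cite{OK}, the Korteweg-de Vries equation describes the geodesics of the right invariant $L^2$-metric on the Virasoro-Bott group, see \ref{groups}. The distance function of this metric carries no information. It vanishes identically \cite{BBHM}, as it does for the $L^2$-metrics on diffeomorphism groups and shape spaces \cite{MM}, and no nonconstant path is a local minimum of the energy \cite{Br}. For diffeomorphism groups, the Sobolev metrics with this defect are classified in \cite{JM}.

These results are obtained by constructing arbitrary paths, and they do not say where the geodesics go. It is suggested in \cite{BBHM} that the collapse of the distance could have to do with the exponential mapping $\Exp$. This mapping has conjugate points \cite{Mi} and is not a local diffeomorphism at $0$ \cite{CKKT}. We know of no earlier result on the size of its image.

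For a smooth strong right invariant Sobolev metric, any two Sobolev diffeomorphisms in the same component are joined by a geodesic \cite{BV}. For the weak metrics of hydrodynamics the corresponding question is called the two-point problem, or the weak Hopf-Rinow problem; see \cite{DHM} for the Euler equation. The KdV-equation is a natural test case, since its solutions exist for all time. Let $p$ denote the projection of the Virasoro-Bott group onto the underlying group of diffeomorphisms.

\begin{result*}
\begin{enumerate}
\item Over the circle, the image of $p\circ\Exp$ is dense in $\Diff^+(S^1)$ for the $C^\infty$-topology.
\item Over the circle, for every $\delta>0$, the geodesics of length less than $\delta$ already reach a set which is dense in $\Diff^+(S^1)$ for the uniform topology.
\item Over the line, the image of $p\circ\Exp$ is meagre in $\Diff_{\mathcal S}(\R)$. So no geodesic joins the identity to a generic point of the Virasoro-Bott group. Moreover, no geodesic with nonzero dispersion reaches a compactly supported diffeomorphism other than $\Id$.
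\end{enumerate}
\end{result*}

These are theorems \ref{dense}, \ref{short} and \ref{line}. By (1), every smooth rearrangement of the particles on the circle is produced, to any accuracy, by an unforced KdV-flow. Part (2) links the vanishing of the distance to the exponential mapping: up to a uniformly small error, the short paths can be taken to be geodesics. Part (3) answers the two-point problem in the negative for the group which is the main case in \cite{BBHM}. On the circle we do not control the central coordinate of the endpoint, and we do not decide whether $\Exp$ is onto.

The proof of (1) rests on a factorization of circle diffeomorphisms which Herman introduced in order to prove simplicity \cite{He71}. In (2), solitons take over the role of the compression waves of \cite{MM}. Part (3) is derived from a unique continuation theorem, proposition \ref{uc}: a decaying solution $u\ne0$ of the KdV-equation cannot have $u(1)-u(0)=O(e^{-|x|^\gamma})$ with $\gamma>3/2$. Inverse scattering was used for unique continuation in \cite{Zh}, and the exponent $3/2$ appears in \cite{EKPV}. In those papers a solution, or a difference of two solutions, is assumed to be small at two times. Here only one function is assumed to be small.

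\section{The Virasoro-Bott groups and Hill's equation}

\subsection{The groups and their geodesics}\label{groups}
Put $S^1=\R/2\pi\Z$. Let $D$ be either $\Diff^+(S^1)$ with the $C^\infty$-topology, or
\[
\Diff_{\mathcal S}(\R)=\{\Id+g:\ g\in\mathcal S(\R),\ g'>-1\}
\]
with the topology of the Schwartz space. We identify circle diffeomorphisms with their lifts when convenient, and write $R_\beta(x)=x+\beta$. The group $\Vir=\R\times_cD$ is the central extension of $D$ by the Bott cocycle, and $p:\Vir\to D$ is the projection. The right invariant $L^2$-metric is given at the identity by $\|(u,a)\|^2=\int u^2dx+a^2$.

We use the following facts from \cite[2.3]{BBHM}. A geodesic $(\ph(t),\alpha(t))$ starting at the identity is given by a constant $a$, the dispersion, and a solution of
\begin{equation}\label{kdv}
u_t+3uu_x+au_{xxx}=0.
\end{equation}
Here $\ph$ is the \emph{flow} of $u$, so $\ph_t=u\circ\ph$ and $\ph(0)=\Id$, and $\alpha$ is found by a quadrature. Writing primes for derivatives in $x$, the momentum is conserved:
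\begin{equation}\label{mom}
u(0)=\big(u(t)\circ\ph(t)\big)\,\ph(t)'^{\,2}+a\,S(\ph(t)),\qquad
S(\ph)=\frac{\ph'''}{\ph'}-\frac32\Big(\frac{\ph''}{\ph'}\Big)^2 .
\end{equation}
This identity follows by differentiation in $t$. It holds for each solution whose $x$-derivatives up to order four are bounded and continuous.

The point of the geodesic at time $1$ is $\Exp(u(0),a)$, and its length on $[0,1]$ is $\|(u(0),a)\|$. For $a\ne0$, smooth periodic and rapidly decreasing solutions exist for all time. For $a=0$, the mapping $\Exp$ is defined on those data for which the solution stays smooth until time $1$. Other starting points are reduced to the identity by right translation.

\subsection{Symmetries}\label{sym}
The integrals $\int u$, $\int u^2$ and $\int(au_x^2-u^3)$ are conserved. If $u$ solves \eqref{kdv}, then $Tu(Tt,x)$ is a solution with dispersion $Ta$. So the flow of $u$ at any time $T>0$ lies in the image of $p\circ\Exp$.

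For $\la\in\R$, the Galilean boost
\[
u^\la(t,x)=u(t,x-6\la t)+2\la
\]
is again a solution of \eqref{kdv}. Its flow is
\begin{equation}\label{boost}
R_{6\la t}\circ\eta^\la(t),\qquad\text{where $\eta^\la$ is the flow of } u-4\la .
\end{equation}

The next lemma is the Lax pair \cite{Lax}, written in terms of particles.

\begin{lemma}\label{lax}
Let $u$ solve \eqref{kdv} with $a\neq0$. Put $L(t)=-a\p_x^2-\frac12u(t)$ and $\eta=\eta^\la(t)$. If $L(0)\psi_0=\la\psi_0$ on $\R$, then the function $\psi(t)$ defined by
\[
\psi(t)\circ\eta=(\eta')^{1/2}\psi_0
\]
satisfies $L(t)\psi(t)=\la\psi(t)$. If $u$ is smooth, then $P=\psi^2$ satisfies
\begin{equation}\label{cons}
P_t=\big((3u+12\la)P+2aP_{xx}\big)_x .
\end{equation}
\end{lemma}

\begin{demo}{Proof}
The equation $\psi''+Q\psi=0$ is equivalent to
\[
\psi_0''+\big((Q\circ\eta)\eta'^2+\tfrac12S(\eta)\big)\psi_0=0.
\]
Applied to $u^\la$, formula \eqref{mom} reads $u(0)+2\la=((u(t)+2\la)\circ\eta)\eta'^2+aS(\eta)$. The first assertion follows with $Q=(u(t)+2\la)/2a$.

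Differentiating the definition of $\psi$ gives $P_t=(4\la-u)P_x+u_xP$. Each product $P$ of two solutions of $L\psi=\la\psi$ satisfies
\begin{equation}\label{third}
aP_{xxx}+(2u+4\la)P_x+u_xP=0 .
\end{equation}
Adding twice the left hand side of \eqref{third} to $P_t$, we get \eqref{cons}.
\qed\end{demo}

In particular, the zeros of $\psi$ move with the flow $\eta^\la$. On the circle, the periodic eigenvalues of $L(t)$ and their multiplicities do not depend on $t$, and normalized eigenfunctions stay normalized.

\section{Density of the geodesics}

\begin{theorem}\label{dense}
Over the circle, the diffeomorphisms $p(\Exp(u_0,a))$ with $a>0$ are dense in $\Diff^+(S^1)$ for the $C^\infty$-topology.
\end{theorem}

We first find a momentum which the given diffeomorphism moves to one of its own translates. We then wait until the KdV-solution with this initial value has almost returned. Two angles remain to be adjusted, and a single small boost will adjust both.

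\begin{proposition}\label{herman}
Each $\ph\in\Diff^+(S^1)$ can be written as
\[
\ph=R_\beta\circ\theta^{-1}\circ R_\rho\circ\theta,\qquad \theta\in\Diff^+(S^1),\quad \beta,\rho\in\R .
\]
\end{proposition}

\begin{demo}{Proof}
The rotation number of $R_{-\beta}\circ\ph$ is continuous in $\beta$ and goes once around the circle when $\beta$ does. So it is Diophantine for some $\beta$. By the theorem of Herman and Yoccoz \cite{He79,Yo}, a $C^\infty$-diffeomorphism with Diophantine rotation number is $C^\infty$-conjugate to a rotation.
\qed\end{demo}

\subsection{The solution attached to $\ph$}\label{attached}
Fix $\ph$ and such a factorization. Composing $\theta$ with a rotation, we may assume that $\int_0^{2\pi}(\theta(x)-x)\,dx=0$. Let $v$ be the solution of \eqref{kdv} with $a=1$ and initial value
\[
v_0=S(\theta)+\tfrac18\theta'^2 .
\]
Every smooth periodic solution of the KdV-equation is almost periodic in time with values in each Sobolev space \cite{MT,KP}. Hence the closure $K$ of $\{v(t):t\in\R\}$ in $C^\infty(S^1)$ is compact, and there are times
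\begin{equation}\label{rec}
T_j\to\infty\quad\text{with}\quad v(T_j)\to v_0\text{ in }C^\infty(S^1).
\end{equation}

For $w\in K$ put $L_w=-\p_x^2-\frac12w$. Let $Y_w(x,\la)$ be the value at $x+2\pi$ of the solution of $L_w\psi=\la\psi$ with $\psi(x)=0$ and $\psi'(x)=1$. It is smooth and periodic in $x$, entire in $\la$, and continuous in $w$. For solutions $y_1,y_2$ with Wronskian $1$ we have
\[
Y_w(x,\la)=y_1(x)y_2(x+2\pi)-y_2(x)y_1(x+2\pi).
\]
So $Y_w$ satisfies \eqref{third} with $u=w$ and $a=1$.

The solutions of $L_{v_0}\psi=0$ are spanned by $(\theta')^{-1/2}e^{\pm i\theta/4}$. This gives
\begin{equation}\label{Y0}
Y_{v_0}(x,0)=4/\theta'(x).
\end{equation}
If $v_0$ is constant, then $\theta$ and $\ph$ are rotations, and $\ph$ is reached by a constant solution. We assume from now on that $v_0$ is not constant.

\begin{lemma}\label{flow}
There is $\la_*>0$ such that $Y_w(x,\la)>0$ for all $w\in K$, $x\in\R$ and $\la<\la_*$. For such $w$ and $\la$, define $\Theta_{w,\la}\in\Diff^+(S^1)$ and $F(w,\la)\in\R$ by
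\[
\Theta_{w,\la}'=\frac{2\pi/Y_w}{\int_0^{2\pi}dx/Y_w},\qquad
\int_0^{2\pi}(\Theta_{w,\la}(x)-x)\,dx=0,\qquad
F(w,\la)=\frac{\int_0^{2\pi}w\,dx/Y_w}{\int_0^{2\pi}dx/Y_w}.
\]
Then $\Theta_{v_0,0}=\theta$, and the flow of $v^\la$ at time $T$ is
\begin{equation}\label{formula}
R_{6\la T}\circ\Theta_{v(T),\la}^{-1}\circ R_{T(F_T(\la)-4\la)}\circ\Theta_{v_0,\la},
\qquad F_T(\la)=\frac1T\int_0^TF(v(t),\la)\,dt .
\end{equation}
\end{lemma}

\begin{demo}{Proof}
For $w=v_0$, the monodromy of $L_w\psi=0$ has trace $0$, and no nontrivial real solution has two zeros at distance at most $2\pi$. By lemma \ref{lax}, both properties hold for all $w=v(t)$. So the lowest Dirichlet eigenvalue $\mu(w,x)$ of $L_w$ on $[x,x+2\pi]$ is positive for these $w$.

By continuity, $\mu\ge0$ on $K\times S^1$, and the trace is $0$ on $K$. If $\mu(w,x)$ were $0$, the monodromy would have a real eigenvalue, but its eigenvalues are $\pm i$. Thus $\la_*=\min\mu>0$, and $Y_w>0$ for $\la<\la_*$ by Sturm's comparison theorem. The equality $\Theta_{v_0,0}=\theta$ follows from \eqref{Y0}.

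Write $\eta=\eta^\la(t)$. Lemma \ref{lax} takes the solution with a zero of slope $1$ at $x$ to the solution with a zero of slope $\eta'(x)^{-1/2}$ at $\eta(x)$. Comparing their values one period later, we find
\[
Y_{v(t)}(\eta(x),\la)=\eta'(x)\,Y_{v_0}(x,\la).
\]
So $\eta$ carries the density $dx/Y_{v_0}$ to $dx/Y_{v(t)}$. Therefore
\[
\Theta_{v(t),\la}\circ\eta=\Theta_{v_0,\la}+r(t)
\]
for a function $r$ with $r(0)=0$. Differentiation in $t$ gives
\[
\p_t\Theta_{v(t),\la}+(v-4\la)\,\Theta_{v(t),\la}'=\dot r .
\]
The first term has mean zero on $[0,2\pi]$ by our normalization. Taking means yields $\dot r=F(v(t),\la)-4\la$. Now \eqref{formula} follows from \eqref{boost}.
\qed\end{demo}

\begin{lemma}\label{curved}
After passing to a subsequence of \eqref{rec}, the functions $F_{T_j}$ converge with all derivatives, locally uniformly on $(-\infty,\la_*)$. The limit $F_\infty$ is real analytic and not affine.
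\end{lemma}

\begin{demo}{Proof}
Since $K\times S^1$ is compact, the interval $(-\infty,\la_*)$ has a complex neighborhood on which $\operatorname{Re}Y_w(x,\la)>0$ for all $w$ and $x$. There the functions $F(w,\cdot)$ are holomorphic and locally bounded, uniformly in $w$. Montel's theorem gives the subsequence and the analytic limit.

Now let $z=-4\la\to+\infty$. Write a bar for the mean over $S^1$, and put $Y=Y_w/\overline{Y_w}$. All estimates will be uniform in $w\in K$. By \eqref{third},
\[
(z-\p_x^2)Y'=2wY'+w'Y .
\]
The operator $(z-\p_x^2)^{-1}$ has norm $1/z$ on $L^2$, and $\|Y\|_2\le\sqrt{2\pi}+\|Y'\|_2$. Hence $\|Y'\|_2=O(z^{-1})$, and $Y=1+O(z^{-1})$ uniformly in $x$. The right hand side above is thus $w'+O(z^{-1})$ in $L^2$.

Since $w'''$ is bounded, $(z-\p_x^2)^{-1}w'=w'/z+O(z^{-2})$ in $L^2$. It follows that
\[
Y=1+\frac{w-\bar w}{z}+O(z^{-2}),\qquad
F(w,\la)=\bar w-\frac{\overline{(w-\bar w)^2}}{z}+O(z^{-2}).
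\]
The two coefficients in the last expansion are conserved quantities. So $F_\infty$ has the same expansion with $w=v_0$. As $v_0$ is not constant, $F_\infty$ is nonconstant and stays bounded for $\la\to-\infty$. Hence it is not affine.
\qed\end{demo}

\begin{demo}{Proof of Theorem \ref{dense}}
Let $U$ be an open neighborhood of $\ph$. Choose $0<\delta<\la_*$ such that
\begin{equation}\label{target}
R_{\beta'}\circ\Theta_{v_0,\la_0}^{-1}\circ R_{\rho'}\circ\Theta_{v_0,\la_0}\in U
\quad\text{if}\quad|\la_0|,\ |\beta'-\beta|,\ |\rho'-\rho|<\delta .
\end{equation}
By lemma \ref{curved}, $F_\infty'$ is not constant on any interval. So we can fix $|\la_0|<\delta$ with $F_\infty'(\la_0)$ irrational.

Consider the two angles in \eqref{formula},
\[
A_j(\la)=\big(6\la T_j,\ T_j(F_{T_j}(\la)-4\la)\big)\in(\R/2\pi\Z)^2 .
\]
Along a further subsequence, $A_j(\la_0)$ converges to a point $A$. For each fixed $s\in\R$, lemma \ref{curved} gives
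\[
A_j(\la_0+s/T_j)\longrightarrow A+s\,\big(6,\ F_\infty'(\la_0)-4\big).
\]
This line has irrational slope and is dense in the torus. Fix $s$ such that the limit is a point $(\beta',\rho')$ as in \eqref{target}, and put $\la_j=\la_0+s/T_j$.

The diffeomorphism $\Theta_{w,\la}$ depends continuously on $(w,\la)$ in the $C^\infty$-topology. By \eqref{rec} and \eqref{formula}, the flow of $v^{\la_j}$ at time $T_j$ therefore converges to the diffeomorphism in \eqref{target}. So it lies in $U$ for large $j$. By \ref{sym} it is the projected endpoint of a geodesic with $a=T_j>0$.
\qed\end{demo}

\section{Vanishing length along geodesics}

\begin{theorem}\label{short}
Let $\ph$ be an orientation preserving homeomorphism of $S^1$ and let $\delta>0$. Then there is $(u_0,a)$ with $a>0$ and $\|(u_0,a)\|<\delta$ such that $p(\Exp(u_0,a))$ is uniformly $\delta$-close to $\ph$.
\end{theorem}

For $a=\ep^2$, equation \eqref{kdv} on the line has the soliton
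\[
c\,\sech^2\big(\sqrt c\,(x-ct)/2\ep\big),
\qquad\text{with}\quad \int u^2dx=\tfrac83c^{3/2}\ep .
\]
Its height equals its speed, so it carries along the particle at its crest. We shall let $N$ narrow solitons carry $N$ particles. Monotonicity then takes care of the other particles.

\subsection{The initial value}\label{data}
Lift $\ph$ so that $\ph(x)>x$ for all $x$. Let $N$ be even and $x_j=2\pi j/N$ for $j\in\Z$. Choose an increasing sequence $y_j$ close to $\ph(x_j)$, with $y_{j+N}=y_j+2\pi$, such that the speeds $c_j=y_j-x_j$ are positive and $c_1,\dots,c_N$ are distinct.

The lines $x_j+c_jt$ do not meet for $0\le t\le1$. So for small $d>0$ the intervals
\[
J_j(t)=\{x:\ |x-x_j-c_jt|<3d\},\qquad j\in\Z,
\]
have disjoint closures at each of these times. We also regard $J_1(t),\dots,J_N(t)$ as arcs in $S^1$. Let $0\le\xi_j(t)\le1$ be translates of one smooth function, with compact support in $J_j(t)$ and equal to $1$ for $|x-x_j-c_jt|\le2d$.

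Let $u$ be the solution of \eqref{kdv} on $S^1$ with $a=\ep^2$ and
\[
u(0,x)=\sum_{j=1}^N\xi_j(0,x)\,c_j\sech^2\big(\sqrt{c_j}\,(x-x_j)/2\ep\big).
\]
Below, $N$, $c_j$ and $d$ are fixed and $\ep\to0$. All estimates are uniform in $t$. We have
\begin{equation}\label{mass}
\int u^2dx\le\tfrac83\,\ep\sum_{j=1}^Nc_j^{3/2},\qquad \|u\|_\infty=O(1).
\end{equation}
The first bound is conservation of $\int u^2$. Conservation of $\int(\ep^2u_x^2-u^3)$ gives $\ep^2\|u_x\|_2^2\le C\ep(1+\|u\|_\infty)$. Hence
\[
\|u\|_\infty^2\le\tfrac1{2\pi}\|u\|_2^2+2\|u\|_2\|u_x\|_2\le C(1+\|u\|_\infty)^{1/2},
\]
which proves the second bound.

\begin{lemma}\label{spec}
For small $\ep$, the $N$ lowest periodic eigenvalues of $L(0)=-\ep^2\p_x^2-\frac12u(0)$ are simple and can be labelled so that $\mu_j=-c_j/4+o(1)$. If $\psi_j$ is a normalized real eigenfunction for $\mu_j$, then $\psi_j^2dx$ converges weakly to the unit mass at $x_j$.

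The next eigenvalue $\Lambda$ is $O(\ep^2)$. It has a real eigenfunction with exactly $N$ zeros on $S^1$.
\end{lemma}

\begin{demo}{Proof}
On the line, the operator $H_j=-\ep^2\p_x^2-\frac{c_j}2\sech^2(\sqrt{c_j}(x-x_j)/2\ep)$ has exactly one negative eigenvalue, namely $-c_j/4$. Its normalized eigenfunction $e_j$ is a multiple of $\sech(\sqrt{c_j}(x-x_j)/2\ep)$.

Choose smooth functions with $\sum_{j=1}^N\chi_j^2=1$ on $S^1$, where $\chi_j$ is supported in an arc which meets no $J_i(0)$ with $i\ne j$. On this arc $L(0)\ge H_j$. Hence
\begin{align*}
\langle L(0)f,f\rangle&=\sum_j\langle L(0)\chi_jf,\chi_jf\rangle-\ep^2\sum_j\int\chi_j'^2f^2dx\\
&\ge-\sum_j\frac{c_j}4\langle f,\chi_je_j\rangle^2-C\ep^2\|f\|_2^2 .
\end{align*}
So the $(N+1)$-st eigenvalue $\Lambda$ is at least $-C\ep^2$.

The functions $\xi_j(0)e_j$ have norm $1+o(1)$, and $\|(L(0)+c_j/4)\,\xi_j(0)e_j\|_2=o(1)$. Since the $c_j$ are distinct, this accounts for the $N$ lowest eigenvalues, and $\psi_j=\pm\xi_j(0)e_j+o(1)$ in $L^2$. Add to these $N$ trial functions a fixed function supported between the arcs. The min-max principle then gives $\Lambda\le C\ep^2$.

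Finally, if $\la_0<\la_1\le\la_2<\cdots$ are the periodic eigenvalues of a Hill operator, then the real eigenfunctions for $\la_{2m-1}$ and $\la_{2m}$ have exactly $2m$ zeros per period \cite[Chapter 2]{MW}. Here $\Lambda=\la_N$ and $N$ is even.
\qed\end{demo}

We transport the $\psi_j$ by lemma \ref{lax}. The next lemma says that the solitons keep their course. Its second step uses that solitons are the extremals in Keller's bound for an eigenvalue by the $L^2$-norm of the potential \cite{Ke}.

\begin{lemma}\label{course}
For small $\ep$ and all $t\in[0,1]$, the functions $g_j=\xi_j(t)\psi_j(t)$ satisfy
\[
\|g_j\|_2=1+o(1),\qquad\langle L(t)g_j,g_j\rangle=-c_j/4+o(1).
\]
\end{lemma}

\begin{demo}{Proof}
Put $m_j(t)=\int u\psi_j^2dx$. It is bounded by \eqref{mass}, and so is $\ep^2\|\psi_j'\|_2^2=\mu_j+m_j/2$.

\smallskip\noindent{\bf Claim 1.} There are differentiable functions $X_j$ on $[0,1]$, with $X_j(0)=x_j+o(1)$, such that
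\begin{equation}\label{conc}
\int|e^{ix}-e^{iX_j}|^2\psi_j^2\,dx=O(\ep^2),\qquad \dot X_j=3c_j-3m_j+o(1).
\end{equation}

For a fixed smooth function $\chi$ on $S^1$ we have
\[
(L(t)-\mu_j)(\chi\psi_j)=-\ep^2(2\chi'\psi_j'+\chi''\psi_j)=O(\ep)\quad\text{in }L^2 .
\]
The spectrum does not depend on $t$. By lemma \ref{spec}, the simple eigenvalue $\mu_j$ keeps a fixed distance from the rest of it. So the component of $\chi\psi_j$ orthogonal to $\psi_j$ is $O(\ep)$.

Take $\chi=e^{ix}$ and put $Z_j=\int e^{ix}\psi_j^2dx$. We obtain
\[
1-|Z_j|^2=\int|e^{ix}-Z_j|^2\psi_j^2dx=O(\ep^2).
\]
Let $X_j$ be the continuous argument of $Z_j$ which starts near $x_j$. This gives the first formula in \eqref{conc}. By \eqref{cons}, \eqref{mass} and the Cauchy-Schwarz inequality,
\[
\dot Z_j=-i\int e^{ix}(3u+12\mu_j)\psi_j^2dx+O(\ep^2)=-iZ_j(3m_j+12\mu_j)+O(\ep).
\]
This gives the second formula and proves claim 1.

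Let $t_\ep\le1$ be the largest time up to which $|X_j(t)-x_j-c_jt|\le d$ for all $j$. For $t\le t_\ep$, \eqref{conc} gives $\|g_j-\psi_j\|_2=O(\ep)$. Also
\[
\langle(L(t)-\mu_j)g_j,g_j\rangle=\ep^2\int\xi_j'^2\psi_j^2dx=O(\ep^2).
\]
So the lemma holds on $[0,t_\ep]$, and it remains to show that $t_\ep=1$.

\smallskip\noindent{\bf Claim 2.} $m_j=\frac23c_j+o(1)$ uniformly on $[0,t_\ep]$.

By the estimates just obtained,
\[
\int ug_j^2dx=m_j+o(1),\qquad \ep^2\|g_j'\|_2^2=\tfrac14(2m_j-c_j)+o(1).
\]
Put $M_j=\ep^{-1}\int_{J_j(t)}u^2dx$. The sharp inequality $\int g^4\le3^{-1/2}\|g'\|_2\|g\|_2^3$ on the line \cite{Na} applies to $g_j$. Together with Cauchy-Schwarz it gives
\[
\Big(\int ug_j^2dx\Big)^2\le3^{-1/2}M_j\,\ep\|g_j'\|_2\,\|g_j\|_2^3 .
\]
Take any sequence $\ep\to0$ and times $t\le t_\ep$ along which all $m_j$ and $M_j$ converge, and denote the limits by the same letters. Then $m_j\ge c_j/2$ and $m_j^2\le M_j\sqrt{(2m_j-c_j)/12}$. Hence $m_j>c_j/2$ and
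\[
M_j\ge m_j^2\sqrt{\frac{12}{2m_j-c_j}}\ge\frac83c_j^{3/2}.
\]
The second inequality is an equality only for $m_j=\frac23c_j$. The arcs are disjoint, so $\sum M_j\le\frac83\sum c_j^{3/2}$ by \eqref{mass}. Thus equality holds for every $j$, which proves claim 2.

By the two claims, $X_j(t)=x_j+c_jt+o(1)$ on $[0,t_\ep]$. For small $\ep$ this forces $t_\ep=1$.
\qed\end{demo}

\begin{demo}{Proof of Theorem \ref{short}}
Let $\psi(t)$ be the transport of the eigenfunction for $\Lambda$ from lemma \ref{spec}. It has exactly $N$ zeros on $S^1$, and they move with the flow $\eta=\eta^\Lambda$. If $\psi(t)$ had no zero in $J_j(t)$, integration by parts would give
\[
\langle(L(t)-\Lambda)g_j,g_j\rangle=\ep^2\int\psi^2\big((g_j/\psi)'\big)^2dx\ge0 .
\]
For small $\ep$ this contradicts lemma \ref{course}. So at each time each of the $N$ disjoint open arcs contains exactly one zero, and there are no other zeros. By continuity no zero can change its arc. On the universal cover we thus have points
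\[
z_j\in J_j(0)\quad\text{with}\quad|\eta(1)(z_j)-y_j|<3d,\qquad j\in\Z .
\]

If $x_j\le x\le x_{j+1}$, then $z_{j-1}<x<z_{j+2}$. Hence
\[
y_{j-1}-3d<\eta(1)(x)<y_{j+2}+3d,\qquad \ph(x_j)\le\ph(x)\le\ph(x_{j+1}).
\]
In \ref{data}, choose $N$ large, then $y_j$ close to $\ph(x_j)$, and then $d$ small. By uniform continuity of $\ph$ we get $\|\eta(1)-\ph\|_\infty<\delta/2$ for all small $\ep$.

By \eqref{boost}, the flow of $u^\Lambda$ at time $1$ is $\eta(1)+6\Lambda=\eta(1)+O(\ep^2)$. The squared length of this geodesic is
\[
\ep^4+\int(u(0)+2\Lambda)^2dx=O(\ep).
\]
So $u_0=u(0)+2\Lambda$ and $a=\ep^2$ have the required properties for small $\ep$.
\qed\end{demo}

\section{Unreachable points over the line}

\begin{theorem}\label{line}
Over the line, the image of $p\circ\Exp$ is meagre in $\Diff_{\mathcal S}(\R)$, and the image of $\Exp$ is meagre in $\Vir$. If $a\ne0$ and $p(\Exp(u_0,a))$ has compact support, then $u_0=0$.
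\end{theorem}

Both groups are open subsets of Fr\'echet spaces. By Baire's theorem, the unreachable points are therefore dense.

We have to pass to limits of geodesics, so we allow finite regularity. A \emph{decaying solution} is a solution of \eqref{kdv} on $[0,1]\times\R$ whose $x$-derivatives of orders $0,\dots,4$ are continuous and $O((1+|x|)^{-4})$, uniformly in $t$.

\begin{proposition}\label{uc}
Let $u$ be a decaying solution with $a\ne0$. If
\[
|u(1,x)-u(0,x)|\le Ce^{-|x|^\gamma}\quad\text{for some }\gamma>3/2,
\]
then $u=0$.
\end{proposition}

\begin{demo}{Proof}
We use the following facts about $-\p_x^2+q$ for real $q$ with $\int(1+x^2)|q|\,dx<\infty$, see \cite{DT}.
\begin{itemize}
\item The Jost solutions $f_\pm(x,k)\sim e^{\pm ikx}$, $x\to\pm\infty$, are holomorphic for $\operatorname{Im}k>0$ and continuous for $\operatorname{Im}k\ge0$. They satisfy $|f_\pm(x,k)|\le C(1+|x|)e^{|k||x|}$.
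\item For real $k\ne0$ there are coefficients $A(k)$ and $B(k)$, continuous in $k$, with
\begin{align*}
f_-&=A(k)e^{-ikx}+B(k)e^{ikx}+o(1),&&x\to+\infty,\\
f_+&=A(k)e^{ikx}-B(-k)e^{-ikx}+o(1),&&x\to-\infty .
\end{align*}
The same holds for the $x$-derivatives.
\item The transmission coefficient $T=1/A$ extends meromorphically to the upper half plane, with finitely many simple poles $i\kappa_1,\dots,i\kappa_n$. Off the poles it is continuous up to the real axis, and it tends to $1$ at infinity.
\item If $B=0$, then $q=-2(\log\tau)''$, where $\tau>0$ is a finite linear combination of real exponentials \cite{KM}.
\end{itemize}
We apply this to $q_t=-u(t)/2a$ for $t=0,1$, and mark the corresponding objects by the index $t$.

Let $k\neq0$ be real and $\la=ak^2$. As $|x|\to\infty$ we have $\eta^\la(1)(x)=x-4\la+o(1)$ and $\eta^\la(1)'\to1$. So lemma \ref{lax} transports $f_-^0$ to $e^{-4ik\la}f_-^1$. Comparing the asymptotics at $+\infty$ gives the familiar laws
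\[
A_1=A_0,\qquad B_1=e^{8iak^3}B_0 .
\]
In particular $T$ is the same at both times. Put $w=q_1-q_0$, $b=B_1-B_0$, and
\[
N_\pm(k)=\int w\,f_\pm^0f_\pm^1\,dx .
\]
The Wronskian of $f_\pm^0$ and $f_\pm^1$ has derivative $wf_\pm^0f_\pm^1$. Evaluating it at both ends of the line, we get
\[
N_-(k)=2ikA(k)\,b(k),\qquad N_+(k)=-2ikA(k)\,b(-k).
\]
Therefore, for real $k\ne0$,
\begin{equation}\label{two}
2ik\,b(k)=T(k)N_-(k)=T(-k)N_+(-k).
\end{equation}

By the decay of $w$, the functions $N_\pm$ are holomorphic in the upper half plane and continuous up to the boundary. They satisfy
\[
|N_\pm(k)|\le C\int(1+|x|)^2e^{2|k||x|-|x|^\gamma}dx\le C\exp\big(C|k|^{\gamma'}\big),
\qquad\gamma'=\frac{\gamma}{\gamma-1}<3 .
\]
Thus \eqref{two} continues $kb(k)$ meromorphically into both half planes. By Morera's theorem,
\[
h(k)=k\,b(k)\prod_{j=1}^n(k^2+\kappa_j^2)
\]
extends to an entire function of order at most $\gamma'<3$.

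On the other hand, $b=(e^{8iak^3}-1)B_0$ vanishes at every real $k\ne0$ with $4ak^3\in\pi\Z$. The number of these points in $[-r,r]$ grows like $r^3$. By Jensen's formula, $h=0$. Hence $B_0=B_1=0$.

It follows that $w=Q/(\tau_0\tau_1)^2$, where $Q$ is a finite linear combination of real exponentials. Then $Q$ decays faster than every exponential at $+\infty$, so $Q=0$. Thus $u(1)=u(0)$. But \eqref{kdv} gives
\[
\frac d{dt}\int xu\,dx=\frac32\int u^2dx ,
\]
and therefore $u=0$.
\qed\end{demo}

Solutions with $a=0$ can have compact support, so they need a separate argument. It is a splitting of separatrices. We say that $\ph\in\Diff_{\mathcal S}(\R)$ has a \emph{bump} on $[b_0,b_1]$ if it fixes $b_0$ and $b_1$, satisfies $\ph(x)>x$ between them, and is affine near $b_0$ and near $b_1$. The two slopes then satisfy $s_0>1>s_1$.

\begin{lemma}\label{burgers}
Let $B$ be the set of those elements of $\Diff_{\mathcal S}(\R)$ which are the flow at time $1$ of a decaying solution with $a=0$. Then $B$ has empty interior.
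\end{lemma}

\begin{demo}{Proof}
Compactly supported diffeomorphisms are dense, and a small bump can be added to them away from their support. So diffeomorphisms with a bump are dense. It suffices to show that no $\ph\in B$ with a bump is an interior point of $B$.

Let $u$ be a decaying solution whose flow at time $1$ is such a $\ph$, and write $u_0=u(0)$. By \eqref{mom}, $\ph(x)-x$ has the sign of $u_0(x)$. So $u_0$ vanishes at $b_0$ and $b_1$ and is positive between them.

The solution is constant along the characteristics $x+3tu_0(x)$, which form the flow of $3u$. So $\chi=\Id+3u_0$ is a diffeomorphism and $u(1)\circ\chi=u_0$. With $h=\ph^{-1}\circ\chi$, formula \eqref{mom} gives
\[
u_0\circ h=u_0\cdot(\ph'\circ h)^2 .
\]
Thus the graph of $u_0$ is mapped onto itself by the diffeomorphism of the plane
\[
F_\ph(x,y)=\big(\hat x,\ y\,\ph'(\hat x)^2\big),\qquad \hat x=\ph^{-1}(x+3y),
\]
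which depends on $\ph$ only. For $b_0<x<b_1$, the characteristic from $x$ is faster than the particle from $x$ whenever they meet. Hence $\chi(x)>\ph(x)$, that is, $h(x)>x$. So the $h$-orbit of $x$ runs from $b_0$ to $b_1$.

Near $(b_i,0)$ the mapping $F_\ph$ is affine. A direct computation shows that there
\[
\ell_i(x,y)=y-\tfrac13(s_i^3-1)(x-b_i)\quad\text{satisfies}\quad \ell_i\circ F_\ph=s_i^{-1}\ell_i .
\]
Along a backward orbit on the graph near $b_0$, the function $\ell_0$ tends to $0$ and is multiplied by $s_0>1$ at each step. So it vanishes there. Likewise $\ell_1$ vanishes on the graph near $b_1$, as we see from forward orbits. Hence, near the ends of $[b_0,b_1]$, the function $u_0$ is determined by $s_0$ and $s_1$.

Choose $b_0<e_0<e_1<b_1$ with $h(e_0)>e_1$. Let $\tilde\ph\neq\ph$ be a small perturbation of $\ph$, supported in $J=(e_0,e_1)$. It has a bump with the same slopes. Suppose that $\tilde\ph\in B$, with initial value $\tilde u_0$. Then $\tilde u_0=u_0$ near the ends of $[b_0,b_1]$. Also, $F_{\tilde\ph}$ agrees with $F_\ph$ at every point whose image under $F_\ph$ has its first coordinate outside $J$.

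If $b_0<x\le e_0$, then $h^{-n}(x)\notin J$ for all $n\ge0$. So the backward $F_\ph$-orbit of $(x,u_0(x))$ is also an $F_{\tilde\ph}$-orbit. It eventually lies on the graph of $\tilde u_0$, which is invariant, so $\tilde u_0(x)=u_0(x)$. If $e_0<x<b_1$, then $h^n(x)\notin J$ for all $n\ge1$, and the forward orbit gives the same conclusion.

Thus $\tilde u_0=u_0$ on $[b_0,b_1]$. By the method of characteristics the two solutions agree on $[0,1]\times[b_0,b_1]$. So $\tilde\ph=\ph$ on $[b_0,b_1]$, a contradiction.
\qed\end{demo}

\begin{demo}{Proof of Theorem \ref{line}}
Let $u$ be a decaying solution with $a\ne0$ whose flow at time $1$ has compact support. By \eqref{mom}, $u(1)-u(0)$ has compact support. So $u=0$ by proposition \ref{uc}. This proves the last assertion.

For $n\ge1$, let $E_n$ be the set of projected endpoints of geodesics with $1/n\le|a|\le n$ and
\[
|\p_x^ju(t,x)|\le n(1+|x|)^{-4}\qquad\text{for }0\le j\le5,\quad 0\le t\le1 .
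\]
Define $E_n^0$ in the same way with $a=0$. The image of $p\circ\Exp$ is the union of these sets.

Consider a sequence in one of them which converges to $\ph\in\Diff_{\mathcal S}(\R)$. By \eqref{kdv}, the time derivatives of the corresponding solutions are uniformly bounded. By interpolation and the Arzel\`a-Ascoli theorem, a subsequence of the solutions converges uniformly together with four $x$-derivatives. We may assume that the dispersions converge too. The limit is a decaying solution, and its flow at time $1$ is $\ph$.

Hence the closure of $E_n$ contains no compactly supported diffeomorphism other than $\Id$, and so it misses a dense set. The closure of $E_n^0$ lies in the set $B$ of lemma \ref{burgers}. Thus all $E_n$ and $E_n^0$ are nowhere dense, and the image of $p\circ\Exp$ is meagre. As a space, $\Vir$ is the product $\R\times\Diff_{\mathcal S}(\R)$, so the image of $\Exp$ is meagre as well.
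\qed\end{demo}

\end{document}
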